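\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\1}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\uM}{\overline{\mathcal M}{}^{1}}
\newcommand{\ova}{\overline{P}}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\INt}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Dilation volumes with infinite structuring elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

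\begin{abstract}
Kiderlen and Rataj computed the right sided derivative at zero of the volume of $A\oplus rQ$ for a set $A\subset\R^n$ of finite perimeter and a finite set $Q$. We determine all compact sets $Q$ for which their formula holds for every set of finite perimeter, taken without its points of density zero. They are exactly the sets of finite one-dimensional upper Minkowski content. For every other $Q$ there is a compact set of finite perimeter whose volume increment tends to zero as slowly as we please. When $Q$ is convex, of any dimension, we also give a necessary and sufficient geometric condition on $A$ for the formula to hold. The first result extends to functions of bounded variation and to contact distribution functions of stationary random sets. The proofs combine the boxing inequality with a blow-up at the reduced boundary.
\end{abstract}

\keywords{boxing inequality; contact distribution function; dilation volume; outer Minkowski content; sets of finite perimeter; structuring element}

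\subjclass[2020]{26B30, 28A75, 60D05}

\maketitle

\section{Introduction}

Let $A\subset\R^n$, $n\ge2$, be a set of finite perimeter $P(A)$. At each point of its reduced boundary $\cF A$ it has an outer unit normal $\nu_A$, and the distribution of these normals,
\[
S^*_{n-1}(A;\cdot)=\cH^{n-1}\{z\in\cF A:\,\nu_A(z)\in\cdot\},
\]
is the generalized surface area measure of $A$. Information on this measure can be obtained by dilating $A$ with a small copy of a non-empty compact set $Q$, the \emph{structuring element}. Write $\lambda_n$ for Lebesgue measure, $\oplus$ for Minkowski addition and $h(Q,v)=\sup_{q\in Q}q\cdot v$ for the support function. The case of smooth sets suggests that
\begin{equation}\label{eq:main1}
\lim_{r\to0+}\frac{\lambda_n((A\oplus rQ)\setminus A)}{r}=\int_{S^{n-1}}h(Q,v)^+\,S^*_{n-1}(A;dv)=:P_Q(A),
\end{equation}
and, if $\lambda_n(A)<\infty$, that
\begin{equation}\label{eq:main2}
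\lim_{r\to0+}\frac{\lambda_n(A\oplus rQ)-\lambda_n(A)}{r}=\int_{S^{n-1}}h(Q,v)\,S^*_{n-1}(A;dv).
\end{equation}

The known results on these formulas are of two kinds. Those of the first kind require additional regularity of $A$; see \cite{KR06} for gentle sets and \cite{ACV08,LV16,KR25} for sets whose boundary satisfies a lower density bound. Chambolle, Lisini and Lussardi \cite[Theorem~3.4]{CLL14} proved that if \eqref{eq:main1} holds for the unit ball, then it holds for all convex bodies with $0$ as an interior point. This was extended to all compact $Q$ in \cite[Theorem~2]{KR25}.

Results of the second kind allow all sets of finite perimeter and restrict $Q$ instead. Galerne's formula for the covariogram \cite{Gal11} is the case $Q=\{0,u\}$. Kiderlen and Rataj \cite[Theorem~1.1]{KR18} proved \eqref{eq:main1} and \eqref{eq:main2} for finite $Q$, and found a countable compact $Q$ for which the formulas can fail \cite[Example~4.3]{KR18}. More recently they settled the case of a segment $Q=[0,u]$ \cite[Theorem~5]{KR25}. There they assume $A\cap A^0=\emptyset$, where $A^0$ is the set of points at which $A$ has Lebesgue density zero. Some such assumption is needed because the dilation of a null set by a segment can have positive volume. It only selects a representative, since $A\setminus A^0$ satisfies it and differs from $A$ by a null set.

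Our main result identifies all structuring elements for which a theorem of the second kind holds. The answer depends on the \emph{one-dimensional upper Minkowski content}
\[
\uM(Q)=\limsup_{\ep\to0+}\frac{\lambda_n(Q\oplus B(0,\ep))}{\kappa_{n-1}\ep^{n-1}},
\]
where $B(x,\ep)$ is the closed ball with centre $x$ and radius $\ep$, and $\kappa_k$ is the volume of the unit ball in $\R^k$. This content is finite if and only if $Q$ can be covered by $O(1/\ep)$ balls of radius $\ep$, as $\ep\to0+$.

\begin{theorem}\label{thm:main}
Let $Q\subset\R^n$ be non-empty and compact.
\begin{enumerate}
\item[\rm(a)] If $\uM(Q)<\infty$, then \eqref{eq:main1} holds for every set $A$ of finite perimeter with $\cH^{n-1}(A\cap A^0)=0$, and so does \eqref{eq:main2} when $\lambda_n(A)<\infty$. If $Q$ is also at most countable, the condition on $A\cap A^0$ can be omitted.
\item[\rm(b)] Let $\uM(Q)=\infty$, and let $\omega:(0,\infty)\to(0,\infty)$ satisfy $\omega(r)\to0$ as $r\to0+$. Then there is a compact set $A$, which is a countable union of closed balls of positive radii, such that $\cH^{n-1}(\partial A)<\infty$ and
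\[
\lambda_n((A\oplus rQ)\setminus A)\ge\lambda_n(A\oplus rQ)-\lambda_n(A)\ge\omega(r)
\]
for all sufficiently small $r>0$.
\end{enumerate}
\end{theorem}

The set in (b) has finite perimeter and satisfies $A\cap A^0=\emptyset$. With $\omega(r)=\sqrt r$, the limits in \eqref{eq:main1} and \eqref{eq:main2} are infinite. Part (a) contains the results for finite sets and segments. It also covers all rectifiable curves, all compact sets of upper box dimension less than one, and some purely unrectifiable sets of positive length; see Example~\ref{ex:Q}. In the plane, for instance, (a) applies to a circle and (b) to a disc.

When $\uM(Q)=\infty$, it remains to decide which sets $A$ satisfy \eqref{eq:main1}. Finding a necessary and sufficient geometric condition is described as an unresolved problem in the introduction of \cite{KR25}. We give one for a class of structuring elements that includes all convex ones. Define the \emph{thin part of $A$ at scale $r$} by
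\[
T_r(A)=\left\{x\in A:\,\lambda_n(A\cap B(x,r))<\tfrac14\kappa_nr^n\right\},
\]
and put $B_L=B(0,1)\cap L$ for a linear subspace $L$.

\begin{theorem}\label{thm:thin}
Let $A\subset\R^n$ be a Borel set of finite perimeter. Let $Q$ be a non-empty compact convex set or, more generally, a compact set with interior points relative to its affine hull. Let $L$ be the linear subspace parallel to this affine hull. Then \eqref{eq:main1} holds if and only if
\begin{equation}\label{eq:thin}
\lambda_n(T_r(A)\oplus rB_L)=o(r),\qquad r\to0+.
\end{equation}
In this case \eqref{eq:main1} holds for all non-empty compact subsets of translates of $L$.
\end{theorem}

For $L=\R^n$ this says that the outer Minkowski content of $A$ exists and equals $P(A)$ if and only if $T_r(A)$ can be covered by $o(r^{1-n})$ balls of radius $r$. It also shows that \eqref{eq:main1} for a single $n$-dimensional convex body implies \eqref{eq:main1} for the ball. This converse of the theorem of Chambolle, Lisini and Lussardi was suggested, for $C^{1,1}$ elliptic bodies, in \cite[Remark~3.5]{CLL14}. Fry\v s \cite{Frys} obtained it when the formula is assumed for both $A$ and its complement. These two papers work relative to an open set, whereas we only consider the whole space.

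Theorem~\ref{thm:main} has a counterpart for the contact distribution function
\[
H_Q(r)=\Pr(Z\cap rQ\ne\emptyset\mid0\notin Z),\qquad r\ge0,
\]
of a stationary random set $Z$. We state it for random measurable sets (RAMS) in the sense of \cite{GL15}. The volume fraction $\overline p$, the specific perimeter $\ova(Z)$, the oriented rose of directions $\cR^*$ and the meaning of $H_Q$ in this setting are explained in Section~\ref{s:appl}. The case of finite $Q$ is due to Kiderlen and Rataj \cite[Theorem~1.2]{KR18}.

\begin{theorem}\label{thm:contact}
Let $Q\subset\R^n$ be non-empty and compact. If $\uM(Q)<\infty$, then every stationary RAMS $Z$ with $\overline p<1$ and $\ova(Z)<\infty$ satisfies
\begin{equation}\label{eq:contact}
(1-\overline p)H_Q'(0+)=\ova(Z)\int_{S^{n-1}}h(-Q,v)^+\,\cR^*(dv).
\end{equation}
For isotropic $Z$ the right hand side equals $\frac12b(\conv(Q\cup\{0\}))\ova(Z)$, where $b$ denotes the mean width.

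If $\uM(Q)=\infty$, there is a stationary random closed set $Z$ with $Z\cap Z^0=\emptyset$, $\overline p<1$ and $\ova(Z)<\infty$ for which $H_Q'(0+)=\infty$.
\end{theorem}

The proof for finite $Q$ in \cite{KR18} estimates an error term for each pair of points of $Q$. We use neither that argument nor its conclusion. Our starting point is the observation that $\uM(Q)<\infty$ means exactly that the volume added to a \emph{ball} by dilation with $Q$ is at most a constant times its perimeter. Gustin's boxing inequality \cite{Gus60} carries this bound from balls to arbitrary sets, in the same way as in the characterization of measures dominated by the variation due to Meyers and Ziemer \cite{MZ77}. A local version of the bound then allows us to pass to the limit in De Giorgi's blow-up by dominated convergence. Blow-up arguments were applied to dilation volumes before in \cite{CLL14}.

Section~\ref{s:prelim} collects the facts on sets of finite perimeter that we need. In Section~\ref{s:length} we introduce the packing length of a set and prove the uniform bound for dilation volumes. Section~\ref{s:dv} contains the proof of Theorem~\ref{thm:main}, together with a local version (Proposition~\ref{prop:local}) and a version for functions (Corollary~\ref{cor:BV}). Theorems~\ref{thm:thin} and~\ref{thm:contact} are proved in Sections~\ref{s:thin} and~\ref{s:appl}, respectively.

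\section{Preliminaries}\label{s:prelim}

Our references for sets of finite perimeter are \cite{AFP00} and \cite{Mag12}. Measurable means Lebesgue measurable, and countable includes finite. The symbol $c_n$ stands for a positive constant that depends only on $n$ and may change from line to line. For measurable $A$, the sets of points of density $0$ and $1$ are denoted by $A^0$ and $A^1$. By Lebesgue's density theorem, $A^1$ and $\R^n\setminus A^0$ differ from $A$ by null sets.

If $A$ has locally finite perimeter, we write $\mu_A=|D\1_A|$. Then $\mu_A$ is the restriction of $\cH^{n-1}$ to $\cF A$, and $D\1_A=-\nu_A\mu_A$ \cite[Theorem~3.59]{AFP00}. In particular,
\[
P(A)=\mu_A(\R^n),\qquad P_Q(A)=\int h(Q,\nu_A)^+\,d\mu_A.
\]

Let $W$ be an open cube of side $s$ or an open ball of radius $s$. The Poincar\'e inequality \cite[Theorem~3.44]{AFP00}, applied to $\1_A$, gives the relative isoperimetric inequality
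\[
\min\{\lambda_n(W\cap A),\lambda_n(W\setminus A)\}\le c_ns\,\mu_A(W).
\]
We use it in the following form: for $0<\beta\le1$,
\begin{equation}\label{eq:iso}
\lambda_n(W\setminus A)\ge\beta\lambda_n(W)\quad\Longrightarrow\quad\lambda_n(W\cap A)\le c_n\beta^{-1}s\,\mu_A(W).
\end{equation}
The same implication holds with $W\cap A$ and $W\setminus A$ interchanged.

We say that a family $(M_r)_{r>0}$ of measurable sets \emph{vanishes locally} if, for every $R>0$, $\lambda_n(M_r\cap B(0,R))\to0$ as $r\to0+$. For $z\in\cF A$ put
\[
A_{z,r}=r^{-1}(A-z),\qquad H_z=\{x:\,x\cdot\nu_A(z)\le0\}.
\]

\begin{lemma}[De Giorgi; see {\cite[Theorem~15.5]{Mag12}}]\label{lem:DG}
Let $A$ have finite perimeter and let $z\in\cF A$. Then the symmetric difference of $A_{z,r}$ and $H_z$ vanishes locally. Moreover, as $r\to0+$, the measures $\mu_{A_{z,r}}=r^{1-n}\mu_A(z+r\,\cdot)$ converge vaguely to the restriction of $\cH^{n-1}$ to $\nu_A(z)^\perp$.
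\end{lemma}

For $f\in\BV(\R^n)$ let $Df=\Delta_f|Df|$ be the polar decomposition of its derivative. The coarea formula \cite[Theorem~3.40]{AFP00} states that $\{f>t\}$ has finite perimeter for almost all $t$ and that, as measures,
\begin{equation}\label{eq:coarea}
|Df|=\int_\R|D\1_{\{f>t\}}|\,dt,\qquad Df=\int_\R D\1_{\{f>t\}}\,dt.
\end{equation}

Finally, whenever $A$ and $A\oplus Q$ are measurable, we abbreviate
\[
G(Q,A)=\lambda_n((A\oplus Q)\setminus A).
\]
If $A$ is Borel and $Q$ is compact, then $A\oplus Q$ is analytic and hence measurable. Neither $G(Q,A)$ nor $P_Q(A)$ changes when the origin is added to $Q$. The validity of \eqref{eq:main1} is not affected by scaling $Q$, so we will often assume $Q\subset B(0,1)$.

\section{The packing length of a bounded set}\label{s:length}

In this section $Q\subset\R^n$ is non-empty and bounded, but need not be closed. Let $N(Q,\ep)$ be the largest number of points of $Q$ with mutual distances at least $\ep$. We call
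\[
\ell(Q)=\sup_{\ep>0}\ \ep\,\big(N(Q,\ep)-1\big)
\]
the \emph{packing length} of $Q$. For a segment it is the usual length.

\begin{lemma}[Basic properties of the packing length]\label{lem:ell}\mbox{}
\begin{enumerate}
\item[\rm(a)] The functional $\ell$ is monotone under inclusion, $\ell(rQ+x)=r\ell(Q)$ for $r>0$ and $x\in\R^n$, and $\diam Q\le\ell(Q)$.
\item[\rm(b)] The quantities $\ell(Q)$, $\ell(Q\cup\{0\})$, $\limsup_{\ep\to0+}\ep N(Q,\ep)$ and $\uM(Q)$ are all finite or all infinite.
\item[\rm(c)] If $W$ is an open cube of side $s$, then $\lambda_n(W\oplus Q)\le3^n(s+\ell(Q))s^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) is clear from the definition. Choose $N(Q,\ep)$ points of $Q$ with mutual distances at least $\ep$. The balls of radius $\ep/2$ around them do not overlap, and the balls of radius $\ep$ cover $Q$ by maximality. Hence
\begin{equation}\label{eq:pack}
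\kappa_n(\ep/2)^nN(Q,\ep)\le\lambda_n(Q\oplus B(0,\ep))\le\kappa_n(2\ep)^nN(Q,\ep).
\end{equation}
The function $N(Q,\cdot)$ is finite and non-increasing, equals $1$ for $\ep>\diam Q$, and grows by at most $1$ when a point is added to $Q$. Together with \eqref{eq:pack} this gives (b).

For (c), cover $Q$ by $N(Q,s)\le1+\ell(Q)/s$ balls of radius $s$. The sum of $W$ and one such ball lies in a cube of side $3s$.
\end{proof}

\begin{example}\label{ex:Q}
(i) A subset $Q$ of a curve of length $l$ satisfies $\ell(Q)\le l$, as one sees by ordering the points along the curve. So all subsets of finite unions of rectifiable curves have finite packing length. The same is true of all sets of upper box dimension less than one.

(ii) The four-corner Cantor set in the plane is covered by $4^k$ squares of side $4^{-k}$ for every $k$. It therefore has finite packing length, although it is purely unrectifiable and has positive $\cH^1$-measure.

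(iii) For $\alpha>0$ consider the compact set
\[
Q_\alpha=\{0\}\cup\{|z|^{-1-\alpha}z:\,z\in\bbZ^n\setminus\{0\}\},
\]
whose only accumulation point is the origin. The inverse of $z\mapsto|z|^{-1-\alpha}z$ is Lipschitz on $\{|x|\ge R^{-\alpha}\}$ with constant $cR^{1+\alpha}$, where $c=c(n,\alpha)$. Hence the points with $0<|z|\le R$ have mutual distances at least $\ep=c^{-1}R^{-1-\alpha}$, and all other points lie in $B(0,cR\ep)$. It follows that $N(Q_\alpha,\ep)$ is of order $R^n$, that is, of order $\ep^{-n/(1+\alpha)}$. Thus $\ell(Q_\alpha)<\infty$ if and only if $\alpha\ge n-1$.
\end{example}

We call a pair $(A,Q)$ \emph{admissible} if $A$ is measurable and every countable dense subset $D$ of $Q$ satisfies
\[
\lambda_n\big((A\oplus rQ)\setminus(A\oplus rD)\big)=0\quad\text{for all }r>0.
\]
Then $A\oplus rQ$ is measurable. Since $h(D,\cdot)=h(Q,\cdot)$ and $\ell(D)\le\ell(Q)$, the statements on admissible pairs below need only be proved for countable $Q$. For convex $Q$, related facts on the choice of a representative of $A$ can be found in \cite[Section~3]{CLL14} and \cite[Lemma~1]{KR25}.

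\begin{lemma}[Admissible pairs]\label{lem:adm}
Let $A$ be measurable. Each of the following conditions implies that $(A,Q)$ is admissible:
\begin{enumerate}
\item[\rm(i)] $Q$ is countable;
\item[\rm(ii)] $A\cap A^0=\emptyset$;
\item[\rm(iii)] $\ell(Q)<\infty$ and $\cH^{n-1}(A\cap A^0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $r=1$. Put $E=A\oplus D$, and fix $q\in Q$ and a sequence $d_j\to q$ in $D$. The indicator functions of $A+d_j\subset E$ converge to that of $A+q$ in $L^1_{\rm loc}$, so $\lambda_n((A+q)\setminus E)=0$. This proves the claim in case (i).

It also shows that $E^0\subset A^0+q$. In case (ii), $A+q$ is therefore disjoint from $E^0$. As $q\in Q$ was arbitrary, $A\oplus Q$ is contained in $\R^n\setminus E^0$, which differs from $E$ by a null set.

In case (iii) we apply (ii) to $A\setminus A^0$, and it remains to see that $(A\cap A^0)\oplus Q$ is a null set. This follows from Lemma~\ref{lem:ell}(c), because $A\cap A^0$ can be covered by open cubes of sides $s_i\le1$ with $\sum_is_i^{n-1}$ arbitrarily small.
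\end{proof}

The covering in the next proof is the standard dyadic form of the boxing inequality.

\begin{lemma}\label{lem:box}
Let $A$ have finite perimeter and let $Q$ be countable with $\ell(Q)<\infty$. If $W$ is an open cube of side $s$ with $\lambda_n(A\cap W)\le\frac12\lambda_n(W)$, then
\[
\lambda_n((A\cap W)\oplus Q)\le c_n(s+\ell(Q))\,\mu_A(W).
\]
\end{lemma}

\begin{proof}
Consider the open cubes $U$ obtained from $W$ by repeated bisection of all sides, including $W$ itself. Let $W_1,W_2,\dots$ be the maximal ones among those with $\lambda_n(A\cap U)>2^{-n-1}\lambda_n(U)$, and let $s_i\le s$ be the side of $W_i$. These cubes are disjoint, and by the density theorem they cover $A\cap W$ up to a null set.

We have $\lambda_n(A\cap W_i)\le\frac12\lambda_n(W_i)$. For $W_i=W$ this is the hypothesis. Otherwise it holds because $A$ fills at most the fraction $2^{-n-1}$ of the parent cube of $W_i$. So \eqref{eq:iso} gives
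\[
2^{-n-1}s_i^n<\lambda_n(A\cap W_i)\le c_ns_i\,\mu_A(W_i),
\]
and therefore $\sum_is_i^{n-1}\le c_n\mu_A(W)$. The dilation of a null set by the countable set $Q$ is a null set. Hence, by Lemma~\ref{lem:ell}(c),
\[
\lambda_n((A\cap W)\oplus Q)\le\sum_i\lambda_n(W_i\oplus Q)\le3^n(s+\ell(Q))\sum_is_i^{n-1},
\]
and the claim follows.
\end{proof}

\begin{proposition}[Uniform bounds for dilation volumes]\label{prop:bound}
Let $(A,Q)$ be admissible, with $P(A)<\infty$ and $\ell(Q)<\infty$. Then
\begin{equation}\label{eq:global}
G(rQ,A)\le c_n\,r\,\ell(Q\cup\{0\})\,P(A),\qquad r>0.
\end{equation}
If $Q\subset B(0,1)$, then for all $y\in\R^n$ and $r>0$,
\begin{equation}\label{eq:localbound}
\lambda_n\big(((A\oplus rQ)\setminus A)\cap B(y,r)\big)\le c_n(1+\ell(Q))\,r\,\mu_A(B(y,3\sqrt n\,r)).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $Q$ is countable, and we begin with \eqref{eq:localbound}. The cube $W=y+(-3r,3r)^n$ satisfies $B(y,2r)\subset W\subset B(y,3\sqrt n\,r)$. So the set on the left hand side is contained both in $W\setminus A$ and in $(A\cap W)\oplus rQ$. If $\lambda_n(A\cap W)>\frac12\lambda_n(W)$, we bound the volume of the former set by \eqref{eq:iso}. Otherwise we bound the volume of the latter by Lemma~\ref{lem:box}.

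Integration of \eqref{eq:localbound} over $y$ gives $G(rQ,A)\le c_n(1+\ell(Q))rP(A)$ when $Q\subset B(0,1)$. For general $Q\ne\{0\}$ we apply this to $Q/d$, where $d=\sup_{q\in Q}|q|$, and obtain $G(rQ,A)\le c_n(d+\ell(Q))rP(A)$. Both $d$ and $\ell(Q)$ are at most $\ell(Q\cup\{0\})$, so \eqref{eq:global} follows. The case $Q=\{0\}$ is trivial.
\end{proof}

\begin{remark}
Inequality \eqref{eq:global} is sharp for every $Q$, up to the value of $c_n$. Indeed, $A=B(0,\ep/2)$ satisfies
\[
G(Q,A)\ge\big(N(Q\cup\{0\},\ep)-1\big)\lambda_n(A)=\frac{\ep\,\big(N(Q\cup\{0\},\ep)-1\big)}{2n}\,P(A).
\]
\end{remark}

\section{Dilation volumes}\label{s:dv}

We first show how the volume of a layer along $\cF A$ can be read off from its blow-ups. The lemma is stated for general families of sets because it is used again in Section~\ref{s:thin}.

\begin{lemma}[Volume of a boundary layer]\label{lem:layer}
Let $A$ have finite perimeter, let $K\ge2$, and let $g:\cF A\to[0,K-1]$ be a Borel function. Let $(E_r)_{r>0}$ be measurable sets, and put
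\[
E_{z,r}=r^{-1}(E_r-z),\qquad S_z=\{x:\,0<x\cdot\nu_A(z)\le g(z)\},\qquad z\in\cF A.
\]
Let $\phi:\R^n\to[0,\infty)$ be bounded and continuous.
\begin{enumerate}
\item[\rm(a)] If $S_z\setminus E_{z,r}$ vanishes locally for every $z\in\cF A$, then
\[
\liminf_{r\to0+}\frac1r\int_{E_r}\phi\,dx\ge\int\phi g\,d\mu_A.
\]
\item[\rm(b)] If $E_{z,r}\setminus S_z$ vanishes locally for every $z\in\cF A$, and there is a constant $C$ with
\begin{equation}\label{eq:dom}
\lambda_n(E_r\cap B(y,r))\le Cr\,\mu_A(B(y,Kr)),\qquad y\in\R^n,\ r>0,
\end{equation}
then
\[
\limsup_{r\to0+}\frac1r\int_{E_r}\phi\,dx\le\int\phi g\,d\mu_A.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define the Borel function
\[
\psi_r(y)=\frac{r^{-n}\int_{E_r\cap B(y,r)}\phi\,dx}{r^{1-n}\mu_A(B(y,Kr))},
\]
with $\psi_r(y)=0$ where the denominator is zero. The substitution $y=z+rw$ and Tonelli's theorem give
\begin{align}
\int\int_{B(0,K)}\psi_r(z+rw)\,dw\,\mu_A(dz)
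&=r^{-n}\int_{\R^n}\psi_r(y)\,\mu_A(B(y,Kr))\,dy\nonumber\\
&\le r^{-n-1}\int_{\R^n}\int_{E_r\cap B(y,r)}\phi\,dx\,dy
=\frac{\kappa_n}r\int_{E_r}\phi\,dx.\label{eq:avg}
\end{align}
Under \eqref{eq:dom}, the numerator of $\psi_r$ is zero whenever the denominator is. In that case \eqref{eq:avg} is an equality and $\psi_r\le C\sup\phi$.

Fix $z\in\cF A$ and $w$ with $|w|<K$, and write $\nu=\nu_A(z)$ and $t=w\cdot\nu$. The boundary of $B(w,K)$ meets $\nu^\perp$ in an $\cH^{n-1}$-null set. By Lemma~\ref{lem:DG}, the denominator of $\psi_r(z+rw)$ therefore converges to
\[
\cH^{n-1}(\nu^\perp\cap B(w,K))=\kappa_{n-1}(K^2-t^2)^{(n-1)/2}=:\sigma(t)>0.
\]
The numerator equals $\int_{E_{z,r}\cap B(w,1)}\phi(z+rx)\,dx$. Put
\[
\psi(z,w)=\phi(z)\frac{\lambda_n(S_z\cap B(w,1))}{\sigma(t)}=\phi(z)\frac{\lambda_n(S_z\cap B(t\nu,1))}{\sigma(t)}.
\]
We conclude that $\liminf_{r\to0+}\psi_r(z+rw)\ge\psi(z,w)$ in case (a), and that $\limsup_{r\to0+}\psi_r(z+rw)\le\psi(z,w)$ in case (b).

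Now $\sigma(t)$ is also the $(n-1)$-volume of the section $\{w\in B(0,K):w\cdot\nu=t\}$, and $\lambda_n(S_z\cap B(t\nu,1))=0$ for $|t|\ge K$. Hence
\[
\int_{B(0,K)}\psi(z,w)\,dw=\phi(z)\int_\R\lambda_n(S_z\cap B(t\nu,1))\,dt=\kappa_n\phi(z)g(z).
\]
Assertion (a) follows from \eqref{eq:avg} and Fatou's lemma. Assertion (b) follows from the equality in \eqref{eq:avg} and the reverse Fatou lemma, as the functions $\psi_r$ are uniformly bounded and $\mu_A$ is finite.
\end{proof}

The lower bound in \eqref{eq:main1} needs no restriction on the size of $Q$. For $\phi=1$ and compact $Q$, the following statement is \cite[Theorem~2(i)]{KR25}.

\begin{lemma}\label{lem:lower}
Let $A$ have finite perimeter and let $Q\ne\emptyset$ be bounded, with $A\oplus rQ$ measurable for all $r>0$. Then, for bounded continuous $\phi\ge0$,
\[
\liminf_{r\to0+}\frac1r\int_{(A\oplus rQ)\setminus A}\phi\,dx\ge\int\phi\,h(Q,\nu_A)^+\,d\mu_A.
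\]
\end{lemma}

\begin{proof}
We may assume $Q\subset B(0,1)$. Take $E_r=(A\oplus rQ)\setminus A$, $g=h(Q,\nu_A)^+$ and $K=2$. For $z\in\cF A$ and $q\in Q$ we have $E_{z,r}\supset(A_{z,r}+q)\setminus A_{z,r}$. So, by Lemma~\ref{lem:DG},
\[
\{x:\,0<x\cdot\nu_A(z)\le q\cdot\nu_A(z)\}\setminus E_{z,r}
\]
vanishes locally. We can choose $q$ with $(q\cdot\nu_A(z))^+$ arbitrarily close to $g(z)$. Hence $S_z\setminus E_{z,r}$ vanishes locally, and Lemma~\ref{lem:layer}(a) applies.
\end{proof}

\begin{proposition}\label{prop:local}
Let $(A,Q)$ be admissible, with $P(A)<\infty$ and $\ell(Q)<\infty$. Then, for every bounded continuous $\phi:\R^n\to\R$,
\[
\lim_{r\to0+}\frac1r\int_{(A\oplus rQ)\setminus A}\phi\,dx=\int\phi\,h(Q,\nu_A)^+\,d\mu_A.
\]
\end{proposition}

\begin{proof}
We may assume that $\phi\ge0$ and that $Q$ is a countable subset of $B(0,1)$. In view of Lemma~\ref{lem:lower}, it suffices to verify the hypotheses of Lemma~\ref{lem:layer}(b) for $E_r=(A\oplus rQ)\setminus A$, $g=h(Q,\nu_A)^+$ and $K=3\sqrt n$. Condition \eqref{eq:dom} is \eqref{eq:localbound}.

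Fix $z\in\cF A$ and put $\nu=\nu_A(z)$. The part of $E_{z,r}=(A_{z,r}\oplus Q)\setminus A_{z,r}$ in $H_z$ is contained in $H_z\setminus A_{z,r}$, which vanishes locally. It remains to show that
\begin{equation}\label{eq:far}
\lambda_n((A_{z,r}\oplus Q)\cap M)\to0,\qquad r\to0+,
\end{equation}
for every compact subset $M$ of the open half-space $\{x:\,x\cdot\nu>g(z)\}$.

The closure of $M\oplus(-Q)$ is compact and disjoint from $H_z$. So it is covered by finitely many open cubes $W_1,\dots,W_k$ whose closures are disjoint from $H_z$, and
\[
(A_{z,r}\oplus Q)\cap M\subset\bigcup_{i=1}^k\big((A_{z,r}\cap W_i)\oplus Q\big).
\]
By Lemma~\ref{lem:DG}, both $\lambda_n(A_{z,r}\cap W_i)$ and $\mu_{A_{z,r}}(W_i)$ tend to zero. The first fact shows that Lemma~\ref{lem:box} applies to $A_{z,r}$ and $W_i$ for small $r$. The second then gives $\lambda_n((A_{z,r}\cap W_i)\oplus Q)\to0$, and \eqref{eq:far} follows.
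\end{proof}

Because the bound \eqref{eq:global} is uniform in $A$, the result can be integrated over the level sets of a function. For $f\in\BV(\R^n)$ and countable compact $Q$, the lower bound in the next corollary was proved in \cite[Proposition~4.2]{KR18}. The decomposition into level sets is the one used in \cite[Section~3]{CLL14}. Let
\[
f^\vee(x)=\inf\big\{t\in\R:\,x\in\{f>t\}^0\big\}
\]
be the approximate upper limit of $f$, which agrees with $f$ almost everywhere.

\begin{corollary}\label{cor:BV}
If $Q\ne\emptyset$ is compact with $\uM(Q)<\infty$ and $f\in\BV(\R^n)$, then
\[
\lim_{r\to0+}\frac1r\int_{\R^n}\Big(\sup_{q\in Q}f^\vee(x-rq)-f(x)\Big)^+dx=\int h(-Q,\Delta_f)^+\,d|Df|.
\]
For countable $Q$, the function $f^\vee$ can be replaced by $f$.
\end{corollary}

\begin{proof}
The set $A_t=\{f^\vee>t\}$ differs from $\{f>t\}$ by a null set, so the definition of $f^\vee$ gives $A_t\cap(A_t)^0=\emptyset$. Hence $(A_t,Q)$ is admissible. The supremum in the statement exceeds $t$ exactly on $A_t\oplus rQ$. It is therefore measurable, and by Tonelli's theorem the integral on the left equals $\int_\R G(rQ,A_t)\,dt$. Dominated convergence is justified by \eqref{eq:global} and \eqref{eq:coarea}, so Proposition~\ref{prop:local} shows that the limit is $\int_\R P_Q(A_t)\,dt$.

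By \eqref{eq:coarea},
\[
\int_\R\int(1+\Delta_f\cdot\nu_{A_t})\,d\mu_{A_t}\,dt=|Df|(\R^n)-\int\Delta_f\cdot dDf=0.
\]
Thus $\nu_{A_t}=-\Delta_f$ holds $\mu_{A_t}$-almost everywhere for almost all $t$. Another use of \eqref{eq:coarea} gives $\int_\R P_Q(A_t)\,dt=\int h(Q,-\Delta_f)^+\,d|Df|$, as required. For countable $Q$, changing $f^\vee$ on a null set changes the supremum only on a null set.
\end{proof}

We turn to structuring elements of infinite packing length. As in \cite[Example~4.3]{KR18}, the counterexample consists of many small balls. In that example $Q$ is constructed to fit the balls. Here $Q$ is given, and we place the balls at random.

We use the bounded differences inequality \cite{McD89}. It states that if $Y$ is a measurable function of $m$ independent random variables, and changing one of them changes $Y$ by at most $v$, then
\begin{equation}\label{eq:McD}
\Pr(Y\ge\bbE Y+t)\le\exp\big(-2t^2/(mv^2)\big),\qquad t>0.
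\end{equation}

\begin{lemma}\label{lem:dust}
Let $Q\subset B(0,1)$ be compact with $\ell(Q)=\infty$, and let $0<a<1$ and $\eta>0$. There is a finite union $E\subset B(0,4)$ of closed balls of positive radii such that $\lambda_n(E)\le\eta$, $\cH^{n-1}(\partial E)\le\eta$ and
\[
\lambda_n((E\oplus rQ)\cap B(0,1))\ge\kappa_n/2\quad\text{for all }r\in[a,1].
\]
\end{lemma}

\begin{proof}
Fix $M\ge1$ with $2^n3^{n+1}n\kappa_n/(aM)\le\eta$. By Lemma~\ref{lem:ell}(b), there are arbitrarily small $\ep\in(0,1)$ for which $Q$ contains a set $F$ of $k=\lceil M/\ep\rceil$ points with mutual distances at least $\ep$. Put $\rho=a\ep/2$. For $r\in[a,1]$, the set
\[
V_r=rF\oplus B(0,\rho)\subset B(0,2)
\]
consists of $k$ non-overlapping balls. Its volume $v=k\kappa_n\rho^n$ does not depend on $r$ and satisfies
\begin{equation}\label{eq:v}
\tfrac12aM\kappa_n\rho^{n-1}\le v\le aM\kappa_n\rho^{n-1}\le M\kappa_n\rho,
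\end{equation}
where the last step uses $n\ge2$. Let $m=\lceil2\cdot3^n\kappa_n/v\rceil$. Since $v\le2^n\kappa_n$, we have $m\le3^{n+1}\kappa_n/v$.

Let $X_1,\dots,X_m$ be independent and uniformly distributed in $B(0,3)$, and put
\[
Y_r=\lambda_n\Big(B(0,1)\setminus\bigcup_{i=1}^m(X_i+V_r)\Big).
\]
For $x\in B(0,1)$ we have $x-V_r\subset B(0,3)$, so
\[
\bbE Y_r=\kappa_n\Big(1-\frac v{3^n\kappa_n}\Big)^m\le\kappa_ne^{-2}<\frac{\kappa_n}4.
\]
Moving one $X_i$ changes $Y_r$ by at most $v$, and $mv^2\le3^{n+1}\kappa_n^2M\rho$ by \eqref{eq:v}. So \eqref{eq:McD} yields
\[
\Pr(Y_r\ge\kappa_n/2)\le\exp\Big(-\frac1{8\cdot3^{n+1}M\rho}\Big).
\]
Choose a set $J\subset[a,1]$ of at most $1+1/\rho$ points such that each point of $[a,1]$ is within distance $\rho$ of $J$. If $\ep$ is small enough, the sum of the above probabilities over $r\in J$ is less than one. We can thus fix a realization with $Y_r<\kappa_n/2$ for all $r\in J$.

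Put $E=\bigcup_iB(X_i,2\rho)$. As $2\rho<1$, we have $E\subset B(0,4)$. If $r\in[a,1]$ and $r'\in J$ satisfy $|r-r'|\le\rho$, then $X_i+V_{r'}\subset E\oplus rQ$ for all $i$. This proves the claimed lower bound. By \eqref{eq:v}, the sum of the surface areas of the balls is
\[
mn\kappa_n(2\rho)^{n-1}\le\frac{2^n3^{n+1}n\kappa_n}{aM}\le\eta.
\]
The sum of their volumes is smaller still, because $2\rho<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Lemmas~\ref{lem:ell}(b) and~\ref{lem:adm}, $\ell(Q)$ is finite and $(A,Q)$ is admissible. So \eqref{eq:main1} is Proposition~\ref{prop:local} with $\phi=1$.

We deduce \eqref{eq:main2} as in \cite{KR18}. Let $\lambda_n(A)<\infty$. For $0\in Q$ the two formulas coincide. Neither side of \eqref{eq:main2} changes when $Q$ is translated, since $\int v\,S^*_{n-1}(A;dv)=-D\1_A(\R^n)=0$ by \cite[Lemma~2.2]{KR18}.

(b) The first inequality is trivial, and $\lambda_n(A\oplus rQ)$ is invariant under translations of $Q$. After translating and scaling $Q$, and modifying $\omega$ accordingly, we may assume that $0\in Q\subset B(0,1)$ and $\omega\le1$. We then have to achieve $G(rQ,A)\ge\omega(r)$ for small $r$.

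Choose numbers $s_j\to0$ with
\[
s_j\ge2^{-j}\quad\text{and}\quad\tfrac14\kappa_ns_j^n\ge\sup_{0<r\le2^{-j}}\omega(r),\qquad j=1,2,\dots
\]
Fix a unit vector $u$ and put $B_j=B(5s_ju,s_j)$. Apply Lemma~\ref{lem:dust} with $a=2^{-j-1}/s_j$ and a sufficiently small $\eta$, scale the resulting set by $s_j$, and translate it by $5s_ju$. This gives a finite union of closed balls $E_j\subset B(5s_ju,4s_j)$ with
\[
\cH^{n-1}(\partial E_j)\le2^{-j},\qquad\lambda_n(E_j)\le2^{-j-2}\kappa_n(s_j/6)^n
\]
and
\begin{equation}\label{eq:Ej}
\lambda_n((E_j\oplus rQ)\cap B_j)\ge\tfrac12\kappa_ns_j^n,\qquad2^{-j-1}\le r\le2^{-j}.
\end{equation}
Define
\[
A=B(-u,1)\cup\bigcup_{j=1}^\infty E_j.
\]
The sets $E_j$ accumulate only at $0\in B(-u,1)$, so $A$ is compact. Its boundary is contained in $\partial B(-u,1)\cup\bigcup_j\partial E_j$ and thus has finite $\cH^{n-1}$-measure.

On $B_j$ we have $0<x\cdot u\le6s_j$, and on $E_i$ we have $x\cdot u\ge s_i$. So $B_j$ misses $B(-u,1)$, and it can meet $E_i$ only if $s_i\le6s_j$. Hence
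\[
\lambda_n(A\cap B_j)\le\sum_{i=1}^\infty2^{-i-2}\kappa_ns_j^n=\tfrac14\kappa_ns_j^n.
\]
Together with \eqref{eq:Ej} this gives $G(rQ,A)\ge\frac14\kappa_ns_j^n\ge\omega(r)$ for $2^{-j-1}\le r\le2^{-j}$. These intervals cover $(0,1/2]$.
\end{proof}

\section{The thin part of a set of finite perimeter}\label{s:thin}

Throughout this section $A$ is a Borel set of finite perimeter. We write
\[
\theta_r(x)=\frac{\lambda_n(A\cap B(x,r))}{\kappa_nr^n},\qquad T_r=T_r(A)=A\cap\{\theta_r<\tfrac14\},\qquad T_r'=A\cap\{\theta_r<\tfrac13\}.
\]
If $|x-y|\le r$, then $B(x,r-|x-y|)\subset B(x,r)\cap B(y,r)$, and therefore
\begin{equation}\label{eq:lip}
|\theta_r(x)-\theta_r(y)|\le1-\Big(1-\frac{|x-y|}r\Big)^n\le\frac{n|x-y|}r.
\end{equation}
In particular $T_r$ and $T_r'$ are Borel sets, and all dilations below are measurable.

\begin{lemma}\label{lem:thinvol}
We have $\lambda_n(T_r')=o(r)$ as $r\to0+$.
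\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:layer}(b) with $E_r=T_r'$, $g=0$, $K=3$ and $\phi=1$. Suppose that $T_r'$ meets $B(y,r)$, and put $W=\INt B(y,3r)$. Then $\lambda_n(W\setminus A)\ge\frac23\kappa_nr^n$, so \eqref{eq:iso} gives $\lambda_n(W\cap A)\le c_nr\mu_A(W)$. This implies \eqref{eq:dom}.

Let $z\in\cF A$ and $R>0$. By Lemma~\ref{lem:DG}, $\theta_r(z+rx)$ converges to $\lambda_n(H_z\cap B(x,1))/\kappa_n$, uniformly for $x\in B(0,R)$. On $H_z$ this limit is at least $1/2$. Hence $E_{z,r}\cap B(0,R)\subset A_{z,r}\setminus H_z$ for small $r$, and $E_{z,r}$ vanishes locally.
\end{proof}

\begin{proposition}\label{prop:thin}
Let $Q\subset B(0,1)$ be non-empty and compact.
\begin{enumerate}
\item[\rm(a)] If $\lambda_n(T_r\oplus trQ)=o(r)$ for every $t>0$, then \eqref{eq:main1} holds.
\item[\rm(b)] If \eqref{eq:main1} holds, then $\lambda_n(T_r\oplus trQ)=o(r)$ for every $0<t\le1/(24n)$.
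\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $0<\delta<1$. We verify the hypotheses of Lemma~\ref{lem:layer}(b) for
\[
E_r=\big((A\setminus T_{\delta r})\oplus rQ\big)\setminus A,\qquad g=h(Q,\nu_A)^++\delta,\qquad K=3.
\]
If $E_r$ meets $B(y,r)$, there is a point $a\in B(y,2r)$ with $\theta_{\delta r}(a)\ge1/4$. Then $W=\INt B(y,3r)$ satisfies $\lambda_n(W\cap A)\ge\frac14(\delta/3)^n\lambda_n(W)$, and \eqref{eq:iso} gives $\lambda_n(W\setminus A)\le c_n\delta^{-n}r\mu_A(W)$. This implies \eqref{eq:dom}.

Let $z\in\cF A$, $\nu=\nu_A(z)$ and $R>0$. Suppose that some $x\in E_{z,r}\cap B(0,R)$ satisfies $x\cdot\nu>g(z)$. Then $x=a+q$ with $q\in Q$ and
\[
\lambda_n(A_{z,r}\cap B(a,\delta))\ge\tfrac14\kappa_n\delta^n.
\]
Since $a\cdot\nu>\delta$, the ball $B(a,\delta)$ lies in $B(0,R+2)\setminus H_z$. By Lemma~\ref{lem:DG} this is impossible for small $r$. So, for small $r$, the set $(E_{z,r}\setminus S_z)\cap B(0,R)$ is contained in $H_z\setminus A_{z,r}$. Hence $E_{z,r}\setminus S_z$ vanishes locally.

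The lemma now gives $\limsup_{r\to0+}\lambda_n(E_r)/r\le P_Q(A)+\delta P(A)$. Moreover,
\[
G(rQ,A)\le\lambda_n(E_r)+\lambda_n(T_{\delta r}\oplus rQ),
\]
and the last term is $o(r)$ by the hypothesis with $t=1/\delta$. Letting $\delta\to0$, we obtain $\limsup_{r\to0+}G(rQ,A)/r\le P_Q(A)$. Lemma~\ref{lem:lower} supplies the matching lower bound.

(b) Let $F$ be a finite subset of $Q\cup\{0\}$ with $0\in F$. Suppose that a point $x\in T_r\oplus trQ$ can also be written as $x=a+trq$ with $a\in A$ and $q\in F$. Then $a$ is within distance $2tr$ of a point of $T_r$, so \eqref{eq:lip} gives $\theta_r(a)<\frac14+2nt\le\frac13$. Thus $a\in T_r'$, and we have shown that
\[
T_r\oplus trQ\subset(T_r'\oplus trF)\cup\big((A\oplus trQ)\setminus(A\oplus trF)\big).
\]
The first set on the right has volume at most $(\#F)\lambda_n(T_r')$, which is $o(r)$ by Lemma~\ref{lem:thinvol}. Since $A\subset A\oplus trF\subset A\cup(A\oplus trQ)$, the second set has volume $G(trQ,A)-G(trF,A)$; both terms are finite for small $r$. We apply \eqref{eq:main1} to $Q$ and Lemma~\ref{lem:lower} to $F$, and get
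\[
\limsup_{r\to0+}\frac1r\lambda_n(T_r\oplus trQ)\le t\,\big(P_Q(A)-P_F(A)\big).
\]
Given $\ep>0$, we can choose $F$ with $Q\subset F\oplus B(0,\ep)$. The right hand side is then at most $t\ep P(A)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
If a compact set $Q_1$ is covered by $k$ translates of a compact set $Q_2$, then
\begin{equation}\label{eq:cover}
\lambda_n(T_r\oplus rQ_1)\le k\,\lambda_n(T_r\oplus rQ_2),\qquad r>0.
\end{equation}
Suppose that \eqref{eq:main1} holds, where we may assume $Q\subset B(0,1)$. Let $t=1/(24n)$. Since $Q$ has relative interior points, finitely many translates of $tQ$ cover $B_L$. So \eqref{eq:thin} follows from Proposition~\ref{prop:thin}(b) and \eqref{eq:cover}.

Conversely, assume \eqref{eq:thin}, and let $Q'$ be any non-empty compact subset of a translate of $L$. After scaling, $Q'\subset B(0,1)$. For every $t>0$, finitely many translates of $B_L$ cover $tQ'$. By \eqref{eq:cover} and Proposition~\ref{prop:thin}(a), formula \eqref{eq:main1} holds for $Q'$. This includes the case $Q'=Q$.
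\end{proof}

\begin{remark}
For a general compact $Q$, Proposition~\ref{prop:thin} provides a sufficient and a necessary condition which differ only in the range of $t$. We do not claim that they are equivalent for every $Q$.
\end{remark}

\section{An application: Contact distributions with infinite structuring elements}\label{s:appl}

We follow the setting of \cite[Section~5]{KR18}. A RAMS is a random element of the space of measurable subsets of $\R^n$ modulo null sets, where this space carries the Borel $\sigma$-algebra of $L^1_{\rm loc}$-convergence \cite{GL15}. Let $Z$ be a stationary RAMS with volume fraction $\overline p=\bbE\lambda_n(Z\cap[0,1]^n)<1$. For non-empty compact $Q$ we define $H_Q$ by
\begin{equation}\label{eq:defH}
(1-\overline p)H_Q(r)=\bbE\lambda_n\Big(\big((Z^1\oplus(-rQ))\setminus Z\big)\cap[0,1]^n\Big),\qquad r\ge0.
\end{equation}
By Lemma~\ref{lem:adm}(ii), the set $Z^1\oplus(-rQ)$ may be replaced by $Z\oplus(-rD)$, where $D$ is a countable dense subset of $Q$. The volume in \eqref{eq:defH} is therefore an increasing limit of continuous functionals of $Z$, and hence a random variable.

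For finite $Q$, \eqref{eq:defH} agrees with the definition in \cite{KR18}. For a stationary random closed set, it agrees with the classical definition from the introduction if $Q$ is countable or if $Z\cap Z^0=\emptyset$ almost surely. This follows from Lemma~\ref{lem:adm} and Fubini's theorem.

The specific perimeter is $\ova(Z)=\bbE\mu_Z([0,1)^n)$ if $Z$ almost surely has locally finite perimeter, and $\ova(Z)=\infty$ otherwise. When it is finite, the oriented rose of directions is a probability measure $\cR^*$ on $S^{n-1}$ such that
\begin{equation}\label{eq:rose}
\bbE\int\phi(z)\,\psi(\nu_Z(z))\,\mu_Z(dz)=\ova(Z)\int_{\R^n}\phi\,dx\int_{S^{n-1}}\psi\,d\cR^*
\end{equation}
for all non-negative Borel functions $\phi$ and $\psi$; see \cite{Rat15} and \cite[Section~5]{KR18}. It is unique if $\ova(Z)>0$.

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
We may assume $Q\subset B(0,1)$. Let first $\uM(Q)<\infty$. Choose a countable dense subset $D$ of $Q$ and a continuous function $\phi\ge0$ with support in $B(0,1)$ and integral one. The mean of Lebesgue measure restricted to $(Z\oplus(-rD))\setminus Z$ is translation invariant, so it equals $(1-\overline p)H_Q(r)\lambda_n$. Hence
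\[
(1-\overline p)\frac{H_Q(r)}r=\bbE\,\frac1r\int_{(Z\oplus(-rD))\setminus Z}\phi\,dx.
\]
For $r\le1$ the integral does not change when $Z$ is replaced by $Y=Z\cap B(0,3)$. The perimeter of $Y$ satisfies
\[
P(Y)\le\mu_Z(B(0,3))+\cH^{n-1}(\partial B(0,3)),
\]
so it has finite expectation. By \eqref{eq:global}, the random variable under the expectation is at most a constant multiple of $P(Y)$, uniformly in $r\le1$. By Proposition~\ref{prop:local}, it converges almost surely to
\[
\int\phi\,h(-Q,\nu_Y)^+\,d\mu_Y=\int\phi\,h(-Q,\nu_Z)^+\,d\mu_Z,
\]
where we used that $Y$ and $Z$ agree near the support of $\phi$. Since $H_Q(0)=0$, dominated convergence and \eqref{eq:rose} give \eqref{eq:contact}.

If $Z$ is isotropic and $\ova(Z)>0$, then $\cR^*$ is the uniform distribution. The integral in \eqref{eq:contact} is then half the mean width of $\conv(Q\cup\{0\})$. For $\ova(Z)=0$ both expressions are zero.

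Now let $\uM(Q)=\infty$, and let $A$ be the set that Theorem~\ref{thm:main}(b) provides for $-Q$ and $\omega(r)=\sqrt r$. Take $s>\diam A+2$ and a uniform random point $\xi$ in $[0,s]^n$. Then
\[
Z=(A+\xi)\oplus s\bbZ^n
\]
is a stationary random closed set with $Z\cap Z^0=\emptyset$, $\overline p=s^{-n}\lambda_n(A)<1$ and $\ova(Z)=s^{-n}P(A)<\infty$. The copies of $A$ in $Z$ have mutual distances greater than $2$. Therefore, for small $r$,
\[
(1-\overline p)H_Q(r)=s^{-n}G(-rQ,A)\ge s^{-n}\sqrt r,
\]
and $H_Q'(0+)=\infty$.
\end{proof}

Theorem~\ref{thm:contact} shows that the linear contact distribution function, and more generally the one associated with any rectifiable curve, has the derivative \eqref{eq:contact} under the sole assumption of finite specific perimeter. For the spherical contact distribution function, and for every convex structuring element of dimension at least two, some further regularity of $Z$ is necessary.

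\end{document}
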